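\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\vol}{vol}

\title{Stacking lines in space below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\maketitle

\begin{abstract}
A family of lines in $\mathbb{R}^3$ is \emph{stacked} if its members can be listed so that each passes above all the earlier ones. Erd\H{o}s, Hajnal, and Pach asked how large a stacked subfamily can be guaranteed among $n$ lines in general position.

(i) We construct $n$ lines in which every stacked subfamily has size $O(n^{0.479})$. This improves the bound $O(n^{0.565})$ of Cooper and Wagner, and shows that lines in space do not obey a square-root law of Erd\H{o}s--Szekeres type.

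(ii) For lines that all meet a common line, we prove that the square-root law does hold: the answer is $\Theta(\sqrt{n})$.
\end{abstract}

\section{Introduction}

We study a Ramsey-type problem about the above--below relation of lines in three-dimensional space.

\subsection{Stacking lines}

A family of lines in $\mathbb{R}^3$ is in \emph{general position} if the lines are pairwise skew, none is vertical, and no two have parallel projections to the $xy$-plane. For any two such lines there is a unique vertical line meeting both, so one of them \emph{passes above} the other. This relation turns the family into a tournament. Call the family \emph{stacked} if the tournament is transitive, that is, if the lines have a consistent depth order.

Cycles in this tournament are a classical obstacle in hidden surface removal, and their combinatorics has been studied since the work of Chazelle et al.\ \cite{CEG} and Pach, Pollack, and Welzl \cite{PPW}. If the lines may be cut into pieces, then $n^{3/2+o(1)}$ cuts destroy all cycles, by a nearly optimal theorem of Aronov and Sharir \cite{AS}. Much less is known if entire lines have to be discarded.

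Let $f(n)$ be the largest $k$ such that any $n$ lines in general position contain a stacked subfamily of size $k$. An arbitrary tournament may have transitive subtournaments of only logarithmic size. Erd\H{o}s, Hajnal, and Pach \cite{EHP} asked whether $f(n)$ nevertheless grows polynomially. Alon, Pach, Pinchasi, Radoi\v{c}i\'c, and Sharir \cite{APPRS} confirmed this with exponent $1/6$. In the other direction, Cooper and Wagner (see \cite{APPRS}) showed that the exponent cannot exceed $\log_7 3\approx 0.565$. As far as we know, neither bound has been improved since. We show that the exponent is strictly less than $1/2$.

\begin{theorem}\label{thm:main}
Let $\gamma=\log_5 2$ and $\theta=\frac{5-8\gamma}{11-18\gamma}=0.4786\ldots$. Then
$$f(n)=O\left(n^{\theta}(\log n)^3\right).$$
\end{theorem}

In particular, some families of $n$ lines cannot be partitioned into $o(n^{0.521})$ stacked subfamilies. We do not determine the true exponent, and the lower bound $1/6$ is not improved here.

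\subsection{Lines with a common transversal}

The exponent $1/2$ is a natural threshold for this problem. It is the exact answer for lines that meet a common line.

\begin{theorem}\label{thm:transversal}
Any $n$ lines in general position that meet a common line contain a stacked subfamily of size at least $\sqrt{n-1}$. For every $n$, there is such a family in which all stacked subfamilies have size less than $28\sqrt{n}$.
\end{theorem}

The lower bound comes from the Erd\H{o}s--Szekeres theorem on monotone subsequences \cite{ES}. The tournaments in question are defined by three linear orders. They are close relatives of $3$-majority tournaments, for which Milans, Schreiber, and West \cite{MSW} proved that the answer is also $\Theta(\sqrt{n})$. Our upper bound rests on a counting lemma, which is also a main tool in the proof of Theorem \ref{thm:main}.

\bigskip
\noindent
\textbf{Organization.} Section \ref{sect:transversal} introduces coordinates and proves the counting lemma and Theorem \ref{thm:transversal}. Section \ref{sect:main} proves Theorem \ref{thm:main}. Section \ref{sect:remarks} lists some open problems.

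\section{Common transversals --- Proof of Theorem \ref{thm:transversal}}\label{sect:transversal}

Write $[k]=\{1,\dots,k\}$. We identify $(a,b,c,d)\in\mathbb{R}^4$ with the line $\{(x,ax+b,cx+d):x\in\mathbb{R}\}$, and call $a$ its \emph{slope}. For two lines $p,q$, let $\Delta a=a(q)-a(p)$, and similarly for the other coordinates. Write $p\to q$ if $q$ passes above $p$. If $\Delta a\neq 0$, the projections cross at $x=-\Delta b/\Delta a$, so
\begin{equation}\label{eq:above}
p\to q\quad\Longleftrightarrow\quad \Delta d>\frac{\Delta b\,\Delta c}{\Delta a}.
\end{equation}
The \emph{sign} of the pair $\{p,q\}$ is the sign of
$$Q(p,q)=\Delta a\,\Delta d-\Delta b\,\Delta c.$$
A family is in general position if its slopes are distinct and $Q$ vanishes on none of its pairs. A positive pair is directed from the smaller slope to the larger one, and a negative pair the other way. Since a tournament is transitive if and only if it has no directed triangle, a family is stacked if and only if the following holds.

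\begin{itemize}
\item[($\ast$)] If $a(p)<a(z)<a(q)$, and $\{p,z\}$ and $\{z,q\}$ have the same sign, then $\{p,q\}$ has this sign as well.
\end{itemize}

Call a family \emph{homogeneous} if all of its pairs have the same sign. Homogeneous families satisfy ($\ast$), regardless of the order of their slopes.

If $d=0$ for all lines, then the sign of a pair is that of $-\Delta b\,\Delta c$, and (\ref{eq:above}) becomes
\begin{equation}\label{eq:parity}
p\to q\quad\Longleftrightarrow\quad \Delta a\,\Delta b\,\Delta c<0.
\end{equation}
This rule depends only on the three linear orders given by $a$, $b$, and $c$. We estimate how rarely it is transitive, using a theorem of Gallai \cite{G} (see also \cite{GS}).

\begin{lemma}[Gallai]\label{lemma:gallai}
Color the edges of a complete graph on at least two vertices so that no triangle receives three different colors. Then the vertices can be partitioned into at least two parts such that the edges between any two parts have a single color, and at most two colors appear between the parts in total.
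\end{lemma}

\begin{lemma}\label{lemma:count}
Let $a,b,c$ be independent uniformly random linear orders of a $k$-element set. Then the tournament defined by (\ref{eq:parity}) is transitive with probability at most $100^k/k!$.
\end{lemma}

\begin{proof}
We may assume that $a$ is the natural order of $[k]$. Let $g(k)$ be the number of pairs $(b,c)$ that give a transitive tournament. We have to show that $g(k)\leq 100^k k!$.

Fix such a pair, and color each edge $pq$, $p<q$, with the signs of $(\Delta b,\Delta c)$. This $4$-coloring determines $b$ and $c$. Consider three functions of a color: its first sign, its second sign, and their product. Any two distinct colors agree in exactly one of these functions, and they are the only colors on which it takes that value. If $p<z<q$ and one of the functions agrees on $pz$ and $zq$, then it takes the same value on $pq$. For the first two functions this holds because $b$ and $c$ are orders, and for the third it is ($\ast$). Consequently,
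\begin{equation}\label{eq:colors}
\text{for $p<z<q$, the edge $pq$ has the color of $pz$ or the color of $zq$.}
\end{equation}

For $k\geq 2$, take the partition given by Lemma \ref{lemma:gallai}, and split each part into maximal intervals of $[k]$. Two intervals from the same part are separated by some $z$ from another part. All edges from $z$ to these intervals have one color, so by (\ref{eq:colors}), all edges between the two intervals have this color too. Thus $[k]$ is partitioned into $t\geq 2$ intervals, with a single color between any two of them and at most two colors between the intervals in total.

One of the three functions is constant on these colors. This means that two of the orders $a,b,c$ are equal or opposite on the set of intervals. So there are at most $6\cdot t!$ possibilities for the colors between the intervals, and
$$g(k)\leq \sum_{t\geq 2}\ \sum_{k_1+\dots+k_t=k}6\cdot t!\cdot g(k_1)\cdots g(k_t),\qquad g(1)=1.$$
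Expanding the recursion, $g(k)$ is at most the sum of $\prod_v (6\cdot t_v!)$ over all rooted plane trees with $k$ leaves, where $v$ runs over the internal vertices and $t_v\geq 2$ is the number of children of $v$. Such a tree has at most $2k-2$ edges, so there are at most $16^k$ trees. Each has fewer than $k$ internal vertices. Also, $\sum_v(t_v-1)=k-1$, and so $\prod_v t_v!\leq k!$ by repeated use of $t!\,t'!\leq (t+t'-1)!$. Hence $g(k)\leq 96^k k!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transversal}]
If the common transversal is vertical, then the whole family is stacked. Otherwise, an affine map preserving the upward direction takes the transversal to the $y$-axis. At most one line of the family lies in the plane $x=0$, and all the others have the form $(a,b,c,0)$. As they are pairwise skew, their $b$-coordinates are distinct, and so are their $c$-coordinates. By the Erd\H{o}s--Szekeres theorem, $c$ is a monotone function of $b$ on at least $\sqrt{n-1}$ of them. These lines form a homogeneous family, which is stacked.

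For the upper bound, take $n$ lines $(a,b,c,0)$ with $a,b,c$ independent and uniform in $[0,1]$. By Lemma \ref{lemma:count}, the expected number of stacked subfamilies of size $k=\lceil 28\sqrt{n}\,\rceil$ is at most
\[\binom{n}{k}\frac{100^k}{k!}\leq \left(\frac{100e^2n}{k^2}\right)^k<1.\qedhere\]
\end{proof}

\section{Stacking lines --- Proof of Theorem \ref{thm:main}}\label{sect:main}

\noindent
\textbf{Proof strategy.} Homogeneous families are stacked, so we need a construction whose homogeneous subfamilies are much smaller than $\sqrt{n}$. Iterating a pentagon gives $s$ lines whose homogeneous subfamilies have size at most $s^{\gamma}$. This is the product construction of Abbott \cite{A}, which was used for planar segments by Larman, Matou\v{s}ek, Pach, and T\"or\H{o}csik \cite{LMPT}. By itself it is not enough, as it has stacked subfamilies of size $s^{\log_5 3}>\sqrt{s}$.

We therefore take many tiny copies of the iterated pentagon, indexed by a set $X$, and interleave their slopes. By ($\ast$), a stacked family meets a copy in an essentially homogeneous set, unless it reserves a range of slopes for that copy. The main work is to design $X$ so that reserving slopes does not pay. We take $X$ to be random, and show that every transitive subset of $X$ is covered by regions of small volume drawn from a small collection. A union bound then applies. This way of combining containers with randomness is standard; it was applied to intersection graphs of lines by Tomon \cite{T}.

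\bigskip

Let $j$ be a sufficiently large integer, and set
$$\delta=\frac12-\gamma,\qquad \sigma=1+\frac{1}{4\delta}=4.606\ldots,\qquad s=5^j,\qquad K=\lceil s^{1/\sigma}\rceil,\qquad M=\left\lceil \frac{s}{\sqrt{K}}\right\rceil.$$
Note that $K^3\leq M\leq s$. Write $L=\log s$. Unless stated otherwise, the constants in $O(\cdot)$ and $\Theta(\cdot)$ are absolute.

\bigskip
\noindent
\textbf{The iterated pentagon.} We order $Y=[5]^j$ lexicographically.

\begin{lemma}\label{lemma:pentagon}
There is a coloring $\chi$ of the pairs of $[5]$ by signs with no monochromatic triangle, and there are lines $p_y=(a_y,b_y,c_y,d_y)$, $y\in Y$, with the following properties. The slope $a_y$ is strictly increasing in $y$, and the sign of $\{p_y,p_{y'}\}$ is $\chi(y_i,y_i')$, where $i$ is the first position in which $y$ and $y'$ differ.
\end{lemma}

\begin{proof}
For $e\in[5]$, let $v=(\cos\frac{2\pi e}{5},\sin\frac{2\pi e}{5})$ and $w=(\cos\frac{4\pi e}{5},\sin\frac{4\pi e}{5})$, and let
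$$q_e=(v_1+w_1,\ w_2+v_2,\ w_2-v_2,\ v_1-w_1).$$
Then $Q(q_e,q_{e'})=|\Delta v|^2-|\Delta w|^2$. This is negative if $e-e'\equiv\pm1 \pmod 5$ and positive if $e-e'\equiv \pm 2\pmod 5$, so the signs give no monochromatic triangle. Perturb the five lines to make their slopes distinct, renumber them by increasing slope, and let $\chi$ record their signs. Now $p_y=\sum_{i=1}^j\eta^i q_{y_i}$ works for sufficiently small $\eta>0$.
\end{proof}

If the words indexing a homogeneous family have a common prefix of length $i$, then the family has at most $2^{j-i}$ members. Indeed, any prefix can be continued by at most two different letters within the family.

\bigskip
\noindent
\textbf{The set $X$.} The set $X$ is the disjoint union of $K$ \emph{layers} $X_1,\dots,X_K$, each with $K^2M$ points. A point $x\in X$ has a layer number $r(x)$ and coordinates $\tau(x),b(x),c(x),d(x)\in(0,1)$, and no two points agree in any of these four coordinates. The coordinates are chosen in Lemma \ref{lemma:random}. Let
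$$B(x)=\lceil Kb(x)\rceil\qquad\text{and}\qquad C(x)=\lceil Kc(x)\rceil.$$
The \emph{cell} of $x$ is $(r(x),B(x),C(x))\in[K]^3$.

An \emph{$\ell$-labelling} of $T\subset X$ is a map $\lambda:T\to\{0,\dots,\ell-1\}$. It gives each $x\in T$ the further coordinate
$$a(x)=\frac{\lambda(x)+\tau(x)}{\ell}\in(0,1).$$
We turn a labelled set into a tournament by the following rules, where $\Delta$ denotes the value at $x'$ minus the value at $x$.

\begin{itemize}
\item[(R1)] If $\Delta r=0$, then $x\to x'$ if and only if $\Delta a\,\Delta b\,\Delta c<0$.
\item[(R2)] If $\Delta r\neq 0$ and $\Delta B\,\Delta C\neq 0$, then $x\to x'$ if and only if $\Delta r\,\Delta B\,\Delta C<0$.
\item[(R3)] If $\Delta r\neq 0$ and $\Delta B\,\Delta C=0$, then $x\to x'$ if and only if $\Delta d>0$.
\end{itemize}

Rule (R1) is the same as (\ref{eq:parity}). So within a layer, we define the sign of a pair to be that of $-\Delta b\,\Delta c$, and ($\ast$) again characterizes transitivity. These signs do not depend on the labelling. Let $F(\ell)$ be the maximum size of a subset of $X$ that is transitive under some $\ell$-labelling.

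\bigskip
\noindent
\textbf{The lines.} For $x\in X$ and $y\in Y$, define the line
$$p(x,y)=\Big(r+\varepsilon^4a_y+\varepsilon^5\tau,\quad B+\varepsilon^2b+\varepsilon^5b_y,\quad C+\varepsilon^2c+\varepsilon^5c_y,\quad \varepsilon d+\varepsilon^6d_y\Big),$$
where $r,\tau,b,c,d,B,C$ are evaluated at $x$. Let $\mathcal{L}$ be the family of these $K^3Ms$ lines.

\begin{lemma}\label{lemma:realize}
If $\varepsilon>0$ is sufficiently small, then $\mathcal{L}$ is in general position and has the following properties.
\begin{itemize}
\item[(i)] The slopes are ordered lexicographically by $(r(x),y,\tau(x))$.
\item[(ii)] For $y\neq y'$, the pair $\{p(x,y),p(x,y')\}$ has the sign of $\{p_y,p_{y'}\}$.
\item[(iii)] If $x\neq x'$ are in the same layer, then $\{p(x,y),p(x',y')\}$ has the sign of $\{x,x'\}$ for all $y,y'$.
\item[(iv)] If $x,x'$ are in different layers, then $p(x,y)\to p(x',y')$ if and only if $x\to x'$.
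\end{itemize}
\end{lemma}

\begin{proof}
In this proof $\varepsilon\to0$, and the implied constants may depend on $X$ and on the lines $p_y$. Part (i) is clear. For (ii), note that $Q(p(x,y),p(x,y'))=\varepsilon^{10}Q(p_y,p_{y'})$.

In (iii), the second coordinates of the two lines differ by $\Omega(\varepsilon^2)$, and the difference has the sign of $b(x')-b(x)$. The same holds for the third coordinates, with $c$ in place of $b$. The product of the differences of the first and fourth coordinates is only $O(\varepsilon^5)$, which proves (iii).

In (iv), the left-hand side of the inequality in (\ref{eq:above}) is $\varepsilon(d(x')-d(x))+O(\varepsilon^6)$, and the right-hand side is $\Delta B\,\Delta C/\Delta r+O(\varepsilon^2)$. This gives (R2) if $\Delta B\,\Delta C\neq0$, and (R3) otherwise. In all cases the slopes are distinct and $Q\neq 0$.
\end{proof}

Fix such an $\varepsilon$. The next lemma reduces the problem to estimating $F$.

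\begin{lemma}\label{lemma:reduction}
Every stacked subfamily $\mathcal{S}\subset\mathcal{L}$ satisfies
$$|\mathcal{S}|\leq Ks+10\sum_{i=0}^{j}2^{j-i}F(5^i).$$
\end{lemma}

\begin{proof}
Let $Y_x=\{y:p(x,y)\in\mathcal{S}\}$. If $Y_x\neq\emptyset$, the \emph{depth} of $x$ is the length of the longest common prefix of the words in $Y_x$. List $\mathcal{S}$ by increasing slope. A \emph{run} of $x$ is a maximal block of consecutive lines of the list that all have the form $p(x,\cdot)$. We prove three statements, which together imply the lemma.

First, $|\mathcal{S}|$ exceeds the total number of runs by at most $Ks$. The excess is the number of consecutive pairs $p(x,y),p(x,y')$ in the list, where $y<y'$. Assign $(r(x),y)$ to such a pair. No two pairs receive the same value, because for $r(\tilde x)=r(x)$ and $\tau(\tilde x)>\tau(x)$, the slope of $p(\tilde x,y)$ lies between those of $p(x,y)$ and $p(x,y')$.

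Second, a point $x$ of depth $i$ has at most $2^{j-i}$ runs. Pick one line from each run, and call these lines $p_1,\dots,p_t$ in order. Between $p_h$ and $p_{h+1}$ the list contains a line $p(x',y')$, where $x'\neq x$ is in the layer of $x$. By Lemma \ref{lemma:realize}(iii) and ($\ast$), all pairs $\{p_\alpha,p_\beta\}$ with $\alpha\leq h<\beta$ have the same sign. The pair $\{p_1,p_t\}$ is among them for every $h$, so $p_1,\dots,p_t$ form a homogeneous family. By Lemma \ref{lemma:realize}(ii) and the remark after Lemma \ref{lemma:pentagon}, we get $t\leq 2^{j-i}$.

Third, at most $10F(5^i)$ points have depth $i$. Label each such $x$ by the lexicographic rank of the common prefix of $Y_x$. This is a $5^i$-labelling. If $i=j$, then the labelled set is isomorphic to a subtournament of $\mathcal{S}$, and we are done.

Suppose that $i<j$. For each $x$ of depth $i$, choose $y^-,y^+\in Y_x$ whose letters in position $i+1$ satisfy $e^-<e^+$, and write $x^{\pm}=p(x,y^{\pm})$. There are $10$ possibilities for $(e^-,e^+)$. It suffices to show that three points with the same pair $(e^-,e^+)$ never form a directed triangle.

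Assume first that the three points do not all share their layer and their label. Represent each point $x$ by $x^-$, with one exception: if two of the points share their layer and label, represent the one with the larger $\tau$ by $x^+$. Within a layer, the slopes of the representatives are then ordered in the same way as the $a$-coordinates of the points. By Lemma \ref{lemma:realize}(iii) and (iv), the three points span the same tournament as their representatives, and this is transitive.

Now assume that all three points share their layer and label. Let $x,z$ be two of them, where $x^-$ has smaller slope than $z^-$. Then the slope of $z^-$ lies between those of $x^-$ and $x^+$. By ($\ast$), the sign of $\{x,z\}$ equals that of $\{x^-,x^+\}$, which is $\chi(e^-,e^+)$. So the triple is homogeneous, and hence transitive.
\end{proof}

\bigskip
\noindent
\textbf{Choosing the coordinates.} We view a labelled point as the element $(a,b,c,d)$ of $[0,1]^4$. A \emph{$t$-region} is a subset of $[0,1]^4$ of the form
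$$\{a\in I,\ (b,d)\in R,\ c\in I'\}\qquad\text{or}\qquad\{a\in I,\ (c,d)\in R,\ b\in I'\},$$
where $I$ is a union of at most $t$ closed intervals, $R$ is a union of at most $t$ closed axis-parallel rectangles, and $I'$ is a closed interval.

\begin{lemma}\label{lemma:random}
The coordinates of $X$ can be chosen so that the following hold for every $\ell\in\{1,5,\dots,5^j\}$.
\begin{itemize}
\item[(i)] Suppose that an $\ell$-labelled set lies in one cell, and $x\to x'$ holds in it whenever $d(x)<d(x')$. Then it has at most $16(M\ell)^{1/3}$ points.
\item[(ii)] For every $t\geq1$ and every $t$-region $Z$, a transitive $\ell$-labelled set that lies in one layer and is contained in $Z$ has size
$$O\left(K\sqrt{M\ell\cdot\vol(Z)}+tL\right).$$
\end{itemize}
\end{lemma}

\begin{proof}
Choose all coordinates independently and uniformly from $(0,1)$. Let $m=K^2M$ be the size of a layer. If a point also receives a uniformly random label, then $(a,b,c,d)$ is uniform in $[0,1]^4$. Conditioned on $k$ such points lying in a fixed region $Z$, the orders of their $a$-, $b$-, and $c$-coordinates are independent and uniform. By Lemma \ref{lemma:count}, the expected number of transitive $\ell$-labelled $k$-subsets of a given layer that lie in $Z$ is at most
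\begin{equation}\label{eq:expect}
\binom{m}{k}\ell^k\vol(Z)^k\cdot\frac{100^k}{k!}\leq\left(\frac{100e^2\,m\ell\cdot\vol(Z)}{k^2}\right)^k.
\end{equation}

For (i), let $Z$ be the region of volume $K^{-2}$ that corresponds to a cell. Here the order of the $d$-coordinates is also independent of the other three orders, and it agrees with a given transitive tournament with probability $1/k!$. So the expected number of $k$-sets as in (i) is at most $(100e^3M\ell/k^3)^k$, which is at most $2^{-k}$ for $k\geq 16(M\ell)^{1/3}$. As $M\geq K^3$, a union bound over the $K^3$ cells and the $j+1$ values of $\ell$ shows that (i) fails with probability $o(1)$.

For (ii), first consider $t$-regions in which all endpoints and corners have coordinates that are multiples of $1/(ms)$. There are $s^{O(t)}$ such regions. If $k\geq 40\sqrt{m\ell\cdot\vol(Z)}+c_0tL$, then (\ref{eq:expect}) is at most $2^{-k}\leq 2^{-c_0tL}$. For a sufficiently large absolute constant $c_0$, the sum of these bounds over all layers and all $\ell$, $t$, and $Z$ is $o(1)$. Finally, an arbitrary $t$-region can be rounded outwards to one of these, and this increases its volume by at most $8t/(ms)$. So $m\ell\cdot\vol(Z)$ increases by at most $8t$, which is absorbed by the term $tL$.
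\end{proof}

\bigskip
\noindent
\textbf{Transitive subsets of $X$.} Fix $X$ as in Lemma \ref{lemma:random}, fix $\ell\in\{1,5,\dots,5^j\}$, and let $T\subset X$ be a transitive $\ell$-labelled set of size $F(\ell)$. Write $\varphi=\lceil 16(M\ell)^{1/3}\rceil$. Let $T_r=T\cap X_r$, and let $T_u$ be the set of points of $T$ in the cell $u$. Let $U$ be the set of cells that contain a point of $T$, and let $U_r$ consist of those in layer $r$.

We use the following theorem of Klazar and Marcus \cite{KM}. Fix a finite set $P\subset\mathbb{Z}^3$, no two points of which agree in any coordinate. If a subset of $[K]^3$ has no $|P|$ points whose coordinates are ordered as in $P$ in each of the three directions, then it has $O_P(K^2)$ elements.

\begin{lemma}\label{lemma:cells}
$|U|=O(K^2)$.
\end{lemma}

\begin{proof}
Take $P=\{(1,2,3),(2,3,1),(3,1,2)\}$. If three cells of $U$ were ordered as in $P$, then by (R2), points of $T$ chosen from them would form a directed triangle.
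\end{proof}

Next, we show that rule (R3) forces the cells to divide the range of $d$ among themselves. Call two cells \emph{rivals} if they are in different layers and have the same $B$ or the same $C$. For $u\in U$, list $T_u$ by increasing $d$. Cut the list between two neighbors whenever some point of $T$ in a rival of $u$ has its $d$-coordinate between theirs. Let $J_u\subset[0,1]$ be the union of the closed intervals spanned by the $d$-coordinates of the resulting blocks, and let $|J_u|$ be its length.

For $\xi\in[0,1]$, consider the cells $u\in U_r$ with $\xi\in J_u$. Let $g_r(\xi)$ and $h_r(\xi)$ be the numbers of distinct values of $B$ and of $C$ among them, respectively. Define
$$\kappa_r=\int_0^1\big(g_r(\xi)+h_r(\xi)\big)\,d\xi\qquad\text{and}\qquad w_r=\sum_{u\in U_r}|J_u|.$$

\begin{lemma}\label{lemma:windows}
Each $J_u$ is a union of at most $\varphi$ intervals. Moreover, $\sum_r\kappa_r\leq 2K$ and $w_r\leq\kappa_r\sqrt{|U_r|}$.
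\end{lemma}

\begin{proof}
Let $x,x'\in T_u$ be in different blocks, with $d(x)<d(x')$. Some $z\in T$ in a rival of $u$ satisfies $d(x)<d(z)<d(x')$. By (R3) we have $x\to z\to x'$, and so $x\to x'$. Applying Lemma \ref{lemma:random}(i) to one point from each block shows that there are at most $\varphi$ blocks.

If $u,u'\in U$ are rivals, then $J_u\cap J_{u'}=\emptyset$. Otherwise an interval of one set would contain an endpoint of an interval of the other, and the corresponding block would have been cut there. So for fixed $\xi$, each value of $B$ and each value of $C$ is counted in at most one layer. This gives $\sum_r\kappa_r\leq 2K$.

Finally, the number of cells $u\in U_r$ with $\xi\in J_u$ is at most
$$\min\{|U_r|,\ g_r(\xi)h_r(\xi)\}\leq\sqrt{|U_r|\,g_r(\xi)h_r(\xi)}\leq\sqrt{|U_r|}\,\big(g_r(\xi)+h_r(\xi)\big).$$
Integrating over $\xi$ proves the bound on $w_r$.
\end{proof}

We now derive two estimates for $F(\ell)$. The first is used for small $\ell$.

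\begin{lemma}\label{lemma:first}
$F(\ell)=O\big(K^{3/2}\sqrt{M\ell}+K^2\varphi L\big)$.
\end{lemma}

\begin{proof}
Let $r$ be a layer with $U_r\neq\emptyset$. The pairs $(b(x),d(x))$ for $x\in T_r$ lie in the union of the sets $[\frac{B-1}{K},\frac{B}{K}]\times J_u$, where $u=(r,B,C)$ runs over $U_r$. This union has area $\frac1K\int g_r\leq\kappa_r/K$. So $T_r$ lies in a $(|U_r|\varphi)$-region of volume at most $\kappa_r/K$, and Lemma \ref{lemma:random}(ii) gives
$$|T_r|=O\left(\sqrt{KM\ell\,\kappa_r}+|U_r|\varphi L\right).$$
Now sum over $r$, using Lemma \ref{lemma:cells} and $\sum_r\sqrt{\kappa_r}\leq\sqrt{K\sum_r\kappa_r}=O(K)$.
\end{proof}

The second estimate saves a factor of $K^{1/4}$ for large $\ell$. The saving comes from the fact that the cells of a layer must also divide the range of $a$.

\begin{lemma}\label{lemma:second}
$F(\ell)=O\big(K^{5/4}\sqrt{M\ell}+K^2\sqrt{M}\,L+K^2\varphi L^2\big)$.
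\end{lemma}

\begin{proof}
Fix a layer $r$ with $U_r\neq\emptyset$. Call two of its cells \emph{far} if they differ in both $B$ and $C$. For $u\in U_r$, list $T_u$ by increasing $a$. Cut the list between two neighbors whenever some point of $T_r$ in a cell far from $u$ has its $a$-coordinate between theirs. Let $t_u$ be the number of blocks, and let $I_u$ be the union of the closed intervals spanned by their $a$-coordinates. As in the proof of Lemma \ref{lemma:windows}, we have $I_u\cap I_{u'}=\emptyset$ if $u$ and $u'$ are far.

If $z$ is in a cell far from $u$, then the sign of $\{x,z\}$ is the same for all $x\in T_u$. Pick one point from each block of $T_u$. By ($\ast$), at each cut, all pairs of picked points on opposite sides have the same sign. The first and last picked points are on opposite sides of every cut, so the picked points form a homogeneous set. This set is transitive under every labelling, in particular under the $1$-labelling. It lies in a $\varphi$-region of volume $|J_u|/K^2$, so Lemma \ref{lemma:random}(ii) yields
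\begin{equation}\label{eq:tu}
t_u=O\left(\sqrt{M|J_u|}+\varphi L\right).
\end{equation}

Call the set of cells of $U_r$ with a given $B$ a \emph{row}, and the set with a given $C$ a \emph{column}. The endpoints of the sets $I_u$ divide $[0,1]$ into $O(\sum_u t_u)$ pieces, each a point or an interval, such that the set $\{u\in U_r:a\in I_u\}$ is constant as $a$ ranges over a piece. No two cells of this set are far, so it is contained in one row or one column. If it is nonempty, assign the piece to such a row or column.

Let $\Lambda$ be a row or column to which $n_\Lambda\geq1$ pieces are assigned. Let $I_\Lambda$ be the closure of their union, and let $w_\Lambda=\sum_{u\in\Lambda}|J_u|$. Then
$$\sum_\Lambda|I_\Lambda|\leq1,\qquad \sum_\Lambda w_\Lambda\leq 2w_r,\qquad \sum_\Lambda n_\Lambda=O\Big(\sum_{u\in U_r}t_u\Big).$$
Define
$$Z_\Lambda=\bigcup_{u=(r,B,C)\in\Lambda}I_\Lambda\times\left[\tfrac{B-1}{K},\tfrac{B}{K}\right]\times\left[\tfrac{C-1}{K},\tfrac{C}{K}\right]\times J_u.$$
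Since $B$ or $C$ is constant on $\Lambda$, this is an $(n_\Lambda+|\Lambda|\varphi)$-region, and its volume is $|I_\Lambda|w_\Lambda/K^2$. Every $x\in T_r$ lies in $Z_\Lambda$, where $\Lambda$ is the row or column that received the piece containing $a(x)$. Applying Lemma \ref{lemma:random}(ii) to each $Z_\Lambda$, and then using the Cauchy--Schwarz inequality and (\ref{eq:tu}), we get
\begin{align*}
|T_r|&=O\Big(\sum_\Lambda\sqrt{M\ell\,|I_\Lambda|\,w_\Lambda}+L\sum_{u\in U_r}(t_u+\varphi)\Big)\\
&=O\Big(\sqrt{M\ell\,w_r}+L\sqrt{M|U_r|w_r}+|U_r|\varphi L^2\Big).
\end{align*}

It remains to sum over the layers. Lemma \ref{lemma:cells} gives $\sum_r|U_r|^{1/2}=O(K^{3/2})$ and $\sum_r|U_r|^{3/2}=O(K^3)$. Hence, by Lemma \ref{lemma:windows} and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_r\sqrt{w_r}&\leq\Big(\sum_r|U_r|^{1/2}\Big)^{1/2}\Big(\sum_r\kappa_r\Big)^{1/2}=O(K^{5/4}),\\
\sum_r\sqrt{|U_r|w_r}&\leq\Big(\sum_r|U_r|^{3/2}\Big)^{1/2}\Big(\sum_r\kappa_r\Big)^{1/2}=O(K^{2}).\qedhere
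\end{align*}
\end{proof}

We can now combine the estimates.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\ell=5^i$, we have $2^{j-i}=(s/\ell)^{\gamma}$. Put
$$W=s^{\gamma}K^{3/2+\delta}\sqrt{M}.$$
The choice of $\sigma$ gives $s^{\delta}=\Theta(K^{\delta+1/4})$. Together with the choice of $M$, this implies
$$W=\Theta\big(K^{5/4}\sqrt{Ms}\,\big)=\Theta(Ks).$$

We claim that $(s/\ell)^{\gamma}F(\ell)=O(WL^2)$ for every $\ell\in\{1,5,\dots,5^j\}$. Since $\gamma>1/3$ and $M\geq K^3$, the terms containing $\varphi$ in Lemmas \ref{lemma:first} and \ref{lemma:second} are covered by
$$(s/\ell)^{\gamma}K^2(M\ell)^{1/3}\leq s^{\gamma}K^2M^{1/3}\leq s^{\gamma}K^{3/2}\sqrt{M}\leq W.$$
If $\ell\leq K$, we use Lemma \ref{lemma:first}, where
$$(s/\ell)^{\gamma}K^{3/2}\sqrt{M\ell}=s^{\gamma}K^{3/2}\ell^{\delta}\sqrt{M}\leq W.$$
If $K<\ell\leq s$, we use Lemma \ref{lemma:second}, where
$$(s/\ell)^{\gamma}K^{5/4}\sqrt{M\ell}\leq K^{5/4}\sqrt{Ms}=O(W)\qquad\text{and}\qquad (s/\ell)^{\gamma}K^2\sqrt{M}\leq s^{\gamma}K^{2-\gamma}\sqrt{M}=W.$$
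This proves the claim.

By Lemma \ref{lemma:reduction}, every stacked subfamily of $\mathcal{L}$ has size $O(KsL^3)=O(K^{\sigma+1}L^3)$. On the other hand,
$$|\mathcal{L}|=K^3Ms=\Theta(K^{2\sigma+5/2}),\qquad\text{and}\qquad \frac{\sigma+1}{2\sigma+5/2}=\frac{8\delta+1}{18\delta+2}=\theta.$$
Increasing $j$ by one multiplies $|\mathcal{L}|$ by a bounded factor. So for every sufficiently large $n$, we can choose $j$ with $n\leq|\mathcal{L}|=O(n)$, and any $n$ members of $\mathcal{L}$ form the required family.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

\subsection{The exponent}

Let $p_1,\dots,p_n$ and $q_1,\dots,q_m$ be two families in general position, viewed as points of $\mathbb{R}^4$. For small $\eta>0$, the lines $p_i+\eta q_k$ realize the lexicographic product of the two tournaments. Hence $f(nm)\leq f(n)f(m)$. As $f$ is nondecreasing, $\log f(n)/\log n$ converges to its infimum $\theta^*$ over $n\geq 2$. By \cite{APPRS} and Theorem \ref{thm:main},
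$$\frac16\leq\theta^*<0.479.$$
We see no reason to expect either bound to be tight.

\begin{problem}
Determine $\theta^*$. In particular, is $\theta^*\geq 1/3$?
\end{problem}

\subsection{Homogeneous families}

The iterated pentagon has no homogeneous subfamily larger than $n^{\gamma}$, where $\gamma=0.4306\ldots$. The gap between $\gamma$ and $\theta$ is the price of the set $X$, which we added to suppress the stacked subfamilies that are not homogeneous. It would be interesting to know whether this price can be avoided.

\begin{problem}
Are there families of $n$ lines in general position in which every stacked subfamily has size at most $n^{\gamma+o(1)}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{A} H.~L. Abbott, Lower bounds for some Ramsey numbers, \emph{Discrete Math.} 2 (1972), 289--293.

\bibitem{APPRS} N. Alon, J. Pach, R. Pinchasi, R. Radoi\v{c}i\'c, and M. Sharir, Crossing patterns of semi-algebraic sets, \emph{J. Combin. Theory Ser. A} 111 (2005), 310--326.

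\bibitem{AS} B. Aronov and M. Sharir, Almost tight bounds for eliminating depth cycles in three dimensions, \emph{Discrete Comput. Geom.} 59 (2018), 725--741.

\bibitem{CEG} B. Chazelle, H. Edelsbrunner, L.~J. Guibas, R. Pollack, R. Seidel, M. Sharir, and J. Snoeyink, Counting and cutting cycles of lines and rods in space, \emph{Comput. Geom.} 1 (1992), 305--323.

\bibitem{EHP} P. Erd\H{o}s, A. Hajnal, and J. Pach, A Ramsey-type theorem for bipartite graphs, \emph{Geombinatorics} 10 (2000), 64--68.

\bibitem{ES} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{G} T. Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{GS} A. Gy\'arf\'as and G. Simonyi, Edge colorings of complete graphs without tricolored triangles, \emph{J. Graph Theory} 46 (2004), 211--216.

\bibitem{KM} M. Klazar and A. Marcus, Extensions of the linear bound in the F\"uredi--Hajnal conjecture, \emph{Adv. in Appl. Math.} 38 (2007), 258--266.

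\bibitem{LMPT} D. Larman, J. Matou\v{s}ek, J. Pach, and J. T\"or\H{o}csik, A Ramsey-type result for convex sets, \emph{Bull. London Math. Soc.} 26 (1994), 132--136.

\bibitem{MSW} K.~G. Milans, D.~H. Schreiber, and D.~B. West, Acyclic sets in $k$-majority tournaments, \emph{Electron. J. Combin.} 18 (2011), P122.

\bibitem{PPW} J. Pach, R. Pollack, and E. Welzl, Weaving patterns of lines and line segments in space, \emph{Algorithmica} 9 (1993), 561--571.

\bibitem{T} I. Tomon, Coloring lines and Delaunay graphs with respect to boxes, \emph{Random Structures Algorithms} 64 (2024).

\end{thebibliography}

\end{document}
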